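\documentclass{amsart}
\title{A short comparison of simple types and Yu's types for $\mathrm{GL}_{m}(D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{mathrsfs}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cent}{Cent}
\newcommand{\Afra}{\mathfrak{A}}
\newcommand{\Bfra}{\mathfrak{B}}
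\newcommand{\Kfra}{\mathfrak{K}}
\newcommand{\Pfra}{\mathfrak{P}}
\newcommand{\gfra}{\mathfrak{g}}
\newcommand{\ofra}{\mathfrak{o}}
\newcommand{\pfra}{\mathfrak{p}}
\newcommand{\Bscr}{\mathscr{B}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
For an inner form of $\GL_{N}$ over a non-archimedean local field, Yamamoto matched the tame simple types of S\'echerre--Stevens with the types constructed by Yu, extending work of Mayeux.
We give a shorter proof of this theorem, which treats both directions together.
It starts from an elementary formula: the critical exponent of a tame element measures the distance to its nearest conjugate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$ of residual characteristic $p$ and a central simple $F$-algebra $A \cong \M_{m}(D)$, with $D$ a division algebra.
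Write $G=A^{\times}$.

Supercuspidal representations of $G$ can be obtained by compact induction in two ways.
The theory of Bushnell--Kutzko \cite{BK}, S\'echerre \cite{S1,S2,S3} and S\'echerre--Stevens \cite{SS} produces all of them from extensions $(\tilde{J},\Lambda)$ of maximal simple types $(J,\lambda)$.
Yu \cite{Yu} starts from a datum $\Psi$ and produces groups ${}^{\circ}K^{d}(\Psi) \subset K^{d}(\Psi)$ and a representation $\rho_{d}(\Psi)$ of the larger one.
Mayeux \cite{May} compared the two methods when $D=F$, and Yamamoto \cite{Ya} did so for every $D$.
Their joint paper \cite{MY} combines these works along the same plan.
The results of \cite{Ya}, which we prove again here, are the following.

\begin{thm}[Theorem \ref{Main1}]
Suppose that $\pi \cong \cInd_{\tilde{J}}^{G}\Lambda$ is an essentially tame supercuspidal representation, where $(\tilde{J},\Lambda)$ extends a simple type $(J,\lambda)$.
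For a suitable Yu datum $\Psi$ one has
\begin{enumerate}
\item $J={}^{\circ}K^{d}(\Psi)$,
\item $\tilde{J} \subset K^{d}(\Psi)$,
\item $\rho_{d}(\Psi) \cong \cInd_{\tilde{J}}^{K^{d}(\Psi)}\Lambda$.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{Main2}]
Every Yu datum $\Psi$ of $G$ satisfies (1)--(3) for some tame maximal simple type $(J,\lambda)$ and some maximal extension $(\tilde{J},\Lambda)$ of it.
\end{thm}

\begin{cor}[Corollary \ref{MainCor}]
An irreducible supercuspidal representation of $G$ arises from Yu's construction if and only if it is essentially tame.
\end{cor}

Yu's definition of $\rho_{d}(\Psi)$ uses Weil representations and requires $p \neq 2$.
This hypothesis is implicit in \cite{Ya} and explicit in \cite{MY}.
We adopt it until Remark \ref{ptwo}, which deals with $p=2$.

Three arguments account for most of the simplification.
\begin{itemize}
\item Expanding an endomorphism of a tame field $E=F[\beta]$ in terms of the embeddings of $E$ shows that the normalized critical exponent of $\beta$ is Krasner's constant $\max_{\sigma\beta \neq \beta}\ord(\sigma\beta-\beta)$.
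Yu's genericity is also a condition on differences of conjugates, so the ultrametric inequality links the two theories.
This takes the place of the approximation theorem of \cite[3.1]{BH}, Mayeux's propositions on derived strata, and the theory of standard representatives, which are used in \cite[\S\S 4, 7, 11]{Ya}.
\item One estimate for $\Nrd(1+y)$ takes the place of the successive approximation of characters in \cite[\S 7.4]{Ya}.
\item Both families of inducing representations are identified with a single set: the irreducible representations of $K^{d}$ that contain a maximal simple type over a given simple character.
This needs only Clifford theory and one Jacquet module, and no dimension is computed.
\end{itemize}
No result of \cite{May,Ya,MY} is used.
Our inputs are the definitions and basic properties of the two constructions, taken separately, and the description of the building in \cite{BL}.

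Several of the ideas are older.
The dictionary itself is due to Mayeux and Yamamoto.
This includes the splitting of $\beta$ along a tower of fields, the factorization of simple characters, the group $\hat{J}$, and the absorption of a twist into the depth-zero part.
It is modelled on the factorizations of Howe \cite{Ho} and Moy \cite{Mo}, whose genericity condition was related to Yu's by Hakim--Murnaghan \cite[\S 3.5]{HM}; compare also the sums of good elements in \cite{KM}.
Approximating an element by averaging its conjugates is a classical device, cf.\ \cite{Ax}.
Lemma \ref{depthzero} is known from \cite[\S 6]{MP}, and the irreducibility argument in Proposition \ref{final} follows \cite[Lemma 3.3]{Fi}.
We know no reference for Proposition \ref{krasner}, although it may be familiar to experts.

The paper is arranged as follows.
The two constructions are summarized in \S \ref{secSS} and \S \ref{secYu}.
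In \S \ref{secStrata} we describe tame simple strata by towers of fields with generic elements, and in \S \ref{secLevi} and \S \ref{secGeneric} we find the same towers in Yu data.
The depth-zero part is treated in \S \ref{secDepth0}.
The groups and characters are compared in \S \ref{secFactor}, and the representations in \S \ref{secMain}.
\bigbreak

\noindent{\bfseries Notation}\quad
Representations and characters are smooth and complex.
The symbols $\ofra_{E}$ and $\pfra_{E}$ have their usual meaning, and $\psi$ is a character of $F$ that is trivial on $\pfra_{F}$ and nontrivial on $\ofra_{F}$.
On algebraic extensions of $F$ we use the valuation $\ord$ with $\ord(F^{\times})=\Z$.
``Tame'' means finite and tamely ramified over $F$.
A tame field $E$, together with its subfields, is tacitly embedded in a separable closure $\bar{F}$, and $\Gamma_{E}=\Gal(\bar{F}/E)$.
Algebraic groups and their groups of $F$-points share a letter.

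If $B$ is a central simple algebra over a local field $E$, the map $\Nrd_{B/E}\colon B^{\times} \to E^{\times}$ is open and surjective, and its kernel is the commutator subgroup.
Hence a character of an open subgroup of $B^{\times}$ factors through $\Nrd_{B/E}$ exactly when it extends to $B^{\times}$.

\section{Simple types}
\label{secSS}

This section contains only quoted material.
We index all filtrations by real numbers.

\subsection{Orders, strata}

Let $\Afra$ be a hereditary $\ofra_{F}$-order in $A$, with radical $\Pfra$ and normalizer $\Kfra(\Afra)$, and define $e$ by $\pfra_{F}\Afra=\Pfra^{e}$.
Put
\[
A_{t}=\Pfra^{\lceil et \rceil}, \qquad A_{t+}=\Pfra^{\lfloor et \rfloor+1} \qquad (t \in \R).
\]
Put also $U_{0}=\Afra^{\times}$, $U_{t}=1+A_{t}$ for $t>0$, and $U_{t+}=1+A_{t+}$ for $t \geq 0$.
For $c \in A$ let $\psi_{c}(1+y)=\psi(\Trd_{A/F}(cy))$.
If $c \in A_{-r}$ with $r \geq 0$, this is a character of $U_{(r/2)+}$.
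For a field extension $E/F$ in $A$, the order $\Afra$ is \emph{$E$-pure} if $E^{\times} \subset \Kfra(\Afra)$.
In that case $cA_{t}=A_{t+\ord c}$ for $c \in E^{\times}$.

Let $E=F[\beta]$ be a field.
For $y \in \End_{F}(E)$ put
\[
v(y)=\min_{z \in E^{\times}}\bigl(\ord y(z)-\ord z\bigr).
\]
Then $\Afra(E)=\{v \geq 0\}$ is a hereditary order with radical $\Pfra(E)=\{v>0\}$.
Put $r(\beta)=\infty$ if $\beta \in F$, and otherwise
\begin{equation}
\label{defr}
-r(\beta)=\max\bigl\{ v(\beta y-y\beta) \bigm| y \in \Afra(E),\ y \notin \ofra_{E}+\Pfra(E) \bigr\}.
\end{equation}
If $E \subset A$ and $\Afra$ is $E$-pure, the critical exponent is $k_{0}(\beta,\Afra)=-e\,r(\beta)$, by \cite[1.4.5]{BK} and \cite[Proposition 2.25]{S1}.

Accordingly, $[\Afra,n,0,\beta]$ is a \emph{simple stratum} if $E=F[\beta]$ is a field, $\Afra$ is $E$-pure, $n=-e\ord\beta>0$ and $r(\beta)>0$.
To include depth zero we also admit $[\Afra,0,0,0]$.
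The stratum is \emph{tame} if $E$ is.
We write $B=\Cent_{A}(E)$ and $\Bfra=\Afra \cap B$.

Suppose $\beta \notin F$.
If $\ord\beta=-r(\beta)$, then $\beta$ is \emph{minimal}, and its \emph{approximation} is $\gamma=0$.
Otherwise an approximation is any $\gamma \in A$ such that $F[\gamma]$ is a field, $\Afra$ is $F[\gamma]$-pure, $\beta-\gamma \in A_{-r(\beta)}$ and $r(\gamma)>r(\beta)$.
These are the possible next terms in a defining sequence.

\subsection{Simple characters}

A simple stratum determines compact open subgroups $H^{1}(\beta,\Afra) \subset J(\beta,\Afra)$.
For $t \geq 0$ put
\[
J_{t}(\beta)=J(\beta,\Afra) \cap U_{t}, \qquad H_{t+}(\beta)=H^{1}(\beta,\Afra) \cap U_{t+}.
\]
Let $\Cscr_{t}(\beta)=\Cscr(\beta,\lfloor et \rfloor,\Afra)$ be the set of simple characters of $H_{t+}(\beta)$.
These objects obey the following recursion, in which any approximation may be used \cite[\S 3.3, Proposition 3.47]{S1}.
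\begin{enumerate}
\item[(S1)] If $\beta \in F$, then $J_{t}(\beta)=U_{t}$ and $H_{t+}(\beta)=U_{t+}$.
We set $\Cscr_{t}(0)=\{1\}$.
If $\beta \neq 0$ and $t \leq s=-\ord(\beta)/2$, then $\Cscr_{t}(\beta)$ consists of the characters of $U_{t+}$ that extend to $G$ and equal $\psi_{\beta}$ on $U_{s+}$.
\item[(S2)] If $\beta \notin F$ has approximation $\gamma$, and $t \leq s=r(\beta)/2$, then
\[
J_{t}(\beta)=(B \cap U_{t})\,J_{s}(\gamma), \qquad H_{t+}(\beta)=(B \cap U_{t+})\,H_{s+}(\gamma).
\]
A character of $H_{t+}(\beta)$ lies in $\Cscr_{t}(\beta)$ if and only if
\begin{enumerate}
\item[(a)] it is normalized by $B \cap \Kfra(\Afra)$,
\item[(b)] its restriction to $B \cap U_{t+}$ extends to $B^{\times}$, and
\item[(c)] its restriction to $H_{s+}(\gamma)$ lies in $\psi_{\beta-\gamma}\,\Cscr_{s}(\gamma)$.
\end{enumerate}
\end{enumerate}

\subsection{Maximal simple types}
\label{subTypes}

Assume that $\Bfra$ is a maximal order.
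Put $J=J_{0}(\beta)$, $J^{1}=J \cap U_{0+}$ and $\hat{J}=\Kfra(\Bfra)J$.
The groups $J$ and $J^{1}$ are normal in $\hat{J}$.
We have $\hat{J}/J \cong \Z$, and $J/J^{1} \cong \Bfra^{\times}/(B \cap U_{0+})$ is a general linear group over a finite field of characteristic $p$.

Each $\theta \in \Cscr_{0}(\beta)$ is contained in a unique irreducible representation $\eta$ of $J^{1}$.
There exist extensions of $\eta$ to $J$ that are intertwined by all of $B^{\times}$; they are called \emph{$\beta$-extensions} \cite{S2}.
A \emph{maximal simple type over $\theta$} is a pair $(J,\lambda)$, where $\lambda$ is the tensor product of a $\beta$-extension and an irreducible cuspidal representation of $J/J^{1}$.
It is \emph{tame} if the stratum is.

The intertwining of $\lambda$ in $G$ is a group $\tilde{J}$ with $F^{\times}J \subset \tilde{J} \subset \hat{J}$.
For every extension $\Lambda$ of $\lambda$ to $\tilde{J}$, the representation $\cInd_{\tilde{J}}^{G}\Lambda$ is irreducible and supercuspidal \cite[Th\'eor\`eme 5.2]{S3}, \cite{GSZ}.
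We call $(\tilde{J},\Lambda)$ a \emph{maximal extension} of $(J,\lambda)$.
Every irreducible supercuspidal representation $\pi$ is of this form \cite{SS}, and the simple types in $\pi$ are all conjugate \cite{SS6}.
They are tame precisely when $\pi$ is \emph{essentially tame} \cite[2.6--2.8]{BH}.

\section{Yu's construction}
\label{secYu}

This section is also quoted material.
We write $\Bscr(G)$ for the enlarged building, and $[x]$ for the image of a point $x$ in the reduced building.
Once $x$ is fixed, we drop it from the notation for Moy--Prasad filtrations.
We identify $\Lie G$ with $A$.
For $G$ and its tame twisted Levi subgroups, the Moy--Prasad isomorphisms are then induced by $1+y \mapsto y$.

\subsection{Yu data}

Let $G' \subsetneq G''$ be tame twisted Levi subgroups of $G$, and let $x \in \Bscr(G')$ and $r>0$.
A $G'$-invariant linear form $X$ on $\gfra'=\Lie G'$ is \emph{$G''$-generic of depth $r$} if $X(\gfra'_{r+}) \subset \pfra_{F}$ and $\ord X(H_{\alpha})=-r$ for every absolute root $\alpha$ of $G''$ that is not a root of $G'$.
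Here $H_{\alpha}=\mathrm{d}\check{\alpha}(1)$.
Yu's further condition GE2 is automatic, since general linear groups have no torsion primes \cite[Lemma 8.1]{Yu}.

A character $\Phi$ of $G'$ has \emph{depth $r$} if it is trivial on $G'_{r+}$ and not on $G'_{r}$.
It is \emph{$G''$-generic of depth $r$} if moreover $\Phi(1+y)=\psi(X(y))$ for all $y \in \gfra'_{r}$, with $X$ as above.

\begin{defn}[{\cite[\S 3]{Yu}}]
\label{datum}
A \emph{Yu datum} is a tuple $\Psi=(x,(G^{i}),(r_{i}),(\Phi_{i}),\rho)$, with $0 \leq i \leq d$, subject to the following conditions.
\begin{enumerate}
\item[(Y1)] $G^{0} \subsetneq \dots \subsetneq G^{d}=G$ are tame twisted Levi subgroups, $Z(G^{0})/Z(G)$ is anisotropic, and $x \in \Bscr(G^{0}) \subset \Bscr(G)$.
\item[(Y2)] $0=r_{-1}<r_{0}<\dots<r_{d-1} \leq r_{d}$. For $d=0$ this means $r_{0} \geq 0$.
\item[(Y3)] $\Phi_{i}$ is a character of $G^{i}$, which for $i<d$ is $G^{i+1}$-generic of depth $r_{i}$.
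The character $\Phi_{d}$ is trivial if $r_{d}=r_{d-1}$, and has depth $r_{d}$ otherwise.
\item[(Y4)] $\rho$ is an irreducible representation of $K^{0}/G^{0}_{0+}$, where $K^{0}$ is the stabilizer of $[x]$ in $G^{0}$, and $\cInd_{K^{0}}^{G^{0}}\rho$ is irreducible and supercuspidal.
\end{enumerate}
\end{defn}

\begin{rem}
The point $x$ automatically lies in the apartment of a tame maximal torus of $G^{0}$ \cite[\S 2]{Yu}.
In \cite{Ya}, $\rho$ is also said to be nontrivial on the stabilizer of $x$.
This is not one of Yu's conditions, and it has to be omitted: otherwise the trivial representation of $D^{\times}$ would have no datum.
\end{rem}

\subsection{The inducing representation}
\label{subYu}

Assume (Y1)--(Y3).
Put $s_{i}=r_{i}/2$ and
\begin{gather*}
K^{i}=K^{0}G^{1}_{s_{0}} \cdots G^{i}_{s_{i-1}}, \qquad
{}^{\circ}K^{d}=G^{0}_{0}G^{1}_{s_{0}} \cdots G^{d}_{s_{d-1}}, \\
K^{d}_{+}=G^{0}_{0+}G^{1}_{s_{0}+} \cdots G^{d}_{s_{d-1}+}.
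\end{gather*}
Let $\pi_{i}\colon A \to \Lie G^{i}$ be the projection along the nontrivial weight spaces of $Z(G^{i})$.
It respects the filtrations.
Yu's character $\hat{\Phi}_{i}$ of $K^{d}_{+}$ is determined by being $\Phi_{i}$ on $K^{d}_{+} \cap G^{i}$ and $1+y \mapsto \Phi_{i}(1+\pi_{i}y)$ on $K^{d}_{+} \cap G_{s_{i}+}$.

Yu also defines compact subgroups $Q^{1},\dots,Q^{d}$ of $G_{0+}$ (his $J^{i}$), with $Q^{i+1}$ normal in $K^{i+1}=K^{i}Q^{i+1}$.
His Heisenberg--Weil representations give representations $\kappa_{0},\dots,\kappa_{d}$ of $K^{d}$ which do not involve $\rho$.
We need only the following properties; see \cite[\S 4]{Yu} and \cite[\S 3.4, Lemma 3.27]{HM}.
\begin{enumerate}
\item[(K1)] $\kappa_{d}=\Phi_{d}|_{K^{d}}$. For $i<d$, the representation $\kappa_{i}$ is irreducible on $Q^{i+1}$ and trivial on $Q^{j}$ for $j>i+1$.
\item[(K2)] $\kappa_{i}|_{K^{d}_{+}}$ is a multiple of $\hat{\Phi}_{i}$.
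\item[(K3)] $\rho_{d}(\Psi) \cong \kappa_{0} \otimes \dots \otimes \kappa_{d} \otimes \rho$, where $\rho$ is extended to $K^{d}$ trivially on $Q^{1} \cdots Q^{d}$.
\end{enumerate}
Yu's supercuspidal representation is $\cInd_{K^{d}}^{G}\rho_{d}(\Psi)$.

\section{Critical exponents and tame simple strata}
\label{secStrata}

\begin{prop}
\label{krasner}
If $E=F[\beta]$ is tame and $E \neq F$, then
\[
-r(\beta)=\max\{\ord(\sigma\beta-\beta) \mid \sigma \in \Gamma_{F} \setminus \Gamma_{E}\}.
\]
\end{prop}

\begin{proof}
Let $L/F$ be the maximal unramified subextension of $E$.
By tameness, $E$ has a uniformizer $\varpi$ with $\varpi^{[E:L]} \in L$.
Let $(u_{k})$ and $(u_{k}^{*})$ be $\ofra_{F}$-bases of $\ofra_{L}$ that are dual for $\Tr_{L/F}$.
The elements $u_{k}\varpi^{l}$ and $[E:L]^{-1}u_{k}^{*}\varpi^{-l}$, for $0 \leq l<[E:L]$, form $F$-bases $(b_{j})$ and $(b_{j}^{*})$ of $E$.
They are dual for $\Tr_{E/F}$, and $\ord b_{j}+\ord b_{j}^{*}=0$.

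Let $y \in \End_{F}(E)$.
Applying $y$ to $z=\sum_{j}b_{j}\Tr_{E/F}(b_{j}^{*}z)$ gives
\[
y=\sum_{\sigma \in \Gamma_{F}/\Gamma_{E}}y_{\sigma}\,\sigma, \qquad y_{\sigma}=\sum_{j}y(b_{j})\,\sigma(b_{j}^{*}).
\]
The coefficients are unique, because distinct embeddings are linearly independent.
The first formula gives $v(y) \geq \min_{\sigma}\ord y_{\sigma}$, and the second gives $\ord y_{\sigma} \geq v(y)$.
Thus
\[
v(y)=\min_{\sigma}\ord y_{\sigma}, \qquad
v(\beta y-y\beta)=\min_{\sigma \neq 1}\bigl(\ord y_{\sigma}+\ord(\beta-\sigma\beta)\bigr).
\]
As $y_{1} \in E$, an element $y \in \Afra(E)$ lies outside $\ofra_{E}+\Pfra(E)$ exactly when $\ord y_{\sigma}=0$ for some $\sigma \neq 1$.
For such $y$ we get $v(\beta y-y\beta) \leq \omega$, where $\omega$ is the maximum in the statement.

It remains to attain $\omega$.
By the ultrametric inequality, the $\sigma$ with $\ord(\sigma\beta-\beta) \geq \omega$ form a group, and this group strictly contains $\Gamma_{E}$.
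So there is a field $E' \subsetneq E$ with
\begin{equation}
\label{Eprime}
\Gamma_{E'}=\{\sigma \in \Gamma_{F} \mid \ord(\sigma\beta-\beta) \geq \omega\}.
\end{equation}
The endomorphism $y=\Tr_{E/E'}$ has $y_{\sigma}=1$ for $\sigma \in \Gamma_{E'}/\Gamma_{E}$, and $y_{\sigma}=0$ otherwise.
It therefore occurs in \eqref{defr}, and $v(\beta y-y\beta)=\omega$.
\end{proof}

\begin{defn}
\label{howe}
For tame fields $E \supsetneq E'$, an element $c \in E$ is \emph{generic of depth $r$ for $E/E'$} if
\[
\ord c=\ord(\sigma c-c)=-r \qquad \text{for all } \sigma \in \Gamma_{E'} \setminus \Gamma_{E}.
\]
A \emph{Howe sequence} consists of tame fields $E_{0} \supsetneq \dots \supsetneq E_{d}=F$ in $A$, numbers $r_{i}$ as in (Y2), and elements $c_{i} \in E_{i}$, such that
\begin{enumerate}
\item $c_{i}$ is generic of depth $r_{i}$ for $E_{i}/E_{i+1}$ when $i<d$, and
\item $c_{d}=0$ if $r_{d}=r_{d-1}$, while $\ord c_{d}=-r_{d}$ otherwise.
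\end{enumerate}
We put $\beta_{i}=c_{i}+\dots+c_{d}$ and call $\beta_{0}$ the \emph{sum} of the sequence.
\end{defn}

\begin{prop}
\label{strata}
\begin{enumerate}
\item Take a Howe sequence and an $E_{0}$-pure order $\Afra$.
Then $E_{i}=F[\beta_{i}]$ for all $i$.
For $i<d$ we have $r(\beta_{i})=r_{i}$, and $\beta_{i+1}$ is an approximation of $\beta_{i}$.
The stratum $[\Afra,er_{d},0,\beta_{0}]$ is tame and simple.
\item If $[\Afra,n,0,\beta]$ is a tame simple stratum, then $\beta$ is the sum of a Howe sequence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The case $d=0$ is clear, so let $i<d$.
An element $\sigma \notin \Gamma_{E_{i}}$ lies in $\Gamma_{E_{j+1}} \setminus \Gamma_{E_{j}}$ for exactly one $j$ with $i \leq j<d$.
It fixes $c_{k}$ for $k>j$, and $\ord c_{k}>-r_{j}$ for $k<j$.
Hence
\[
\ord(\sigma\beta_{i}-\beta_{i})=\ord(\sigma c_{j}-c_{j})=-r_{j}.
\]
This gives $F[\beta_{i}]=E_{i}$, and $r(\beta_{i})=r_{i}>0$ by Proposition \ref{krasner}.
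Also $\ord\beta_{i}=-r_{d}$, so the stratum is simple.
If $\beta_{i}$ is minimal, then $r_{i}=r_{d}$, so $i=d-1$ and $\beta_{i+1}=0$.
If it is not, $\beta_{i+1}$ is an approximation because $c_{i} \in A_{-r_{i}}$ and $r(\beta_{i+1})>r_{i}$.

(2) We use induction on the degree of $E=F[\beta]$.
If $\beta \in F$, take $d=0$ and $c_{0}=\beta$.
Otherwise put $r=r(\beta)$.
If $\beta$ is minimal, it is generic of depth $r$ for $E/F$ by Proposition \ref{krasner}, and we take $d=1$, $c_{0}=\beta$, $c_{1}=0$.

In the remaining case $\ord\beta<-r$.
Define $E'$ by \eqref{Eprime}, in which $\omega=-r$.
By tameness there is $u \in \ofra_{E}$ with $\Tr_{E/E'}u=1$.
Put
\[
\gamma=\Tr_{E/E'}(u\beta), \qquad c=\beta-\gamma=\sum_{\sigma \in \Gamma_{E'}/\Gamma_{E}}\sigma(u)(\beta-\sigma\beta).
\]
Then $\ord c \geq -r$.
For $\sigma \in \Gamma_{E'} \setminus \Gamma_{E}$ we have $\ord(\sigma c-c)=\ord(\sigma\beta-\beta)=-r$, so $c$ is generic of depth $r$ for $E/E'$.
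For $\sigma \notin \Gamma_{E'}$ we have $\ord(\sigma\gamma-\gamma)=\ord(\sigma\beta-\beta)<-r$, so $F[\gamma]=E'$ and $r(\gamma)>r$.
Moreover $\ord\gamma=\ord\beta$.
By induction $\gamma$ is the sum of a Howe sequence.
By (1) its first field is $E'$, and its first depth is $r(\gamma)$, or $-\ord\gamma$ if $\gamma \in F$.
This depth exceeds $r$, so we may put $(E,r,c)$ in front of the sequence.
\end{proof}

\section{Twisted Levi subgroups and their buildings}
\label{secLevi}

\begin{lem}
\label{levi}
The map $E \mapsto \Cent_{A}(E)^{\times}$ is an inclusion-reversing bijection from the tame fields in $A$ to the tame twisted Levi subgroups $G'$ for which $Z(G')/Z(G)$ is anisotropic.
\end{lem}

\begin{proof}
Over a tame extension that splits $A$ and $E$, the algebra $\Cent_{A}(E)$ becomes a full block diagonal algebra in a suitable basis.
So its unit group is a tame twisted Levi subgroup, with centre $E^{\times}$.

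Conversely, over some tame extension $L$, a tame twisted Levi subgroup $G'$ becomes the unit group of a full block diagonal algebra, which is its Lie algebra.
So $B=\Lie G'$ is a subalgebra of $A$ with $G'=B^{\times}$.
Its centre $E$ is an \'etale algebra split by $L$, and $B=\Cent_{A}(E)$.
Finally, $E^{\times}/F^{\times}$ is compact if and only if $E$ is a field.
\end{proof}

We quote the description of the building by lattice functions.

\begin{prop}[{\cite[Part I, Theorem II.1.1, Appendix A]{BL}}]
\label{building}
\begin{enumerate}
\item For $x \in \Bscr(G)$, the lattice $\gfra_{x,0}$ is a hereditary order with radical $\gfra_{x,0+}$.
We have $G_{x,0}=\gfra_{x,0}^{\times}$, and $G_{x,t}=1+\gfra_{x,t}$ for $t>0$.
In this way the facets of the reduced building correspond bijectively to the hereditary orders, and the vertices to the maximal orders.
\item Let $E \subset A$ be tame, with centralizer $B$.
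Then $\Bscr(B^{\times})$ consists of the $x \in \Bscr(G)$ such that $E^{\times}$ fixes $[x]$, and these $[x]$ form the reduced building of $B^{\times}$.
At such a point, the filtrations of $B$ and $B^{\times}$ are obtained from those of $A$ and $G$ by intersection.
\end{enumerate}
\end{prop}

If $(\mathcal{L}_{k})$ is the lattice chain of $\Afra$, let $x_{\Afra}$ be the point given by the lattice function $t \mapsto \mathcal{L}_{\lceil et \rceil}$.
By construction its filtrations are the $A_{t}$ and $U_{t}$ of \S \ref{secSS}, and the stabilizer of $[x_{\Afra}]$ is $\Kfra(\Afra)$.
Thus $x_{\Afra} \in \Bscr(B^{\times})$ if and only if $\Afra$ is $E$-pure.

\begin{lem}
\label{vertex}
Let $x \in \Bscr(B^{\times})$, put $\Afra=\gfra_{x,0}$, and suppose that $\Bfra=\Afra \cap B$ is maximal.
Then $\Afra$ is $E$-pure, $[x]=[x_{\Afra}]$, and the stabilizer of $[x]$ in $B^{\times}$ is $\Kfra(\Bfra)$.
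\end{lem}

\begin{proof}
The group $E^{\times}$ fixes $[x]$, so it normalizes $\Afra$.
Then $[x]$ and $[x_{\Afra}]$ are points of the reduced building of $B^{\times}$ with the same order $\Bfra$.
By Proposition \ref{building} (1) for $B^{\times}$, a maximal order belongs to only one point.
Both remaining assertions follow.
\end{proof}

\section{Generic elements and generic characters}
\label{secGeneric}

Let $E \subset A$ be tame with centralizer $B$, let $\Afra$ be $E$-pure, and take $x=x_{\Afra}$.
For $c \in B$, define a linear form on $B$ by $X_{c}(y)=\Trd_{A/F}(cy)$.
On $B$ we have $\Trd_{A/F}=\Tr_{E/F} \circ \Trd_{B/E}$.
Hence $c \mapsto X_{c}$ identifies $B$ with its dual, and $E$ with the $B^{\times}$-invariant forms.

Tameness gives $\Trd_{A/F}(\Bfra)=\Tr_{E/F}(\ofra_{E})=\ofra_{F}$, whereas $\Trd_{A/F}(\Pfra) \subset \pfra_{F}$.
So for $c \in E$ and $t \in \R$,
\begin{equation}
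\label{duality}
\psi \circ X_{c} \text{ is trivial on } B \cap A_{t}
\iff X_{c}(B \cap A_{t}) \subset \pfra_{F}
\iff \ord c>-t.
\end{equation}

\begin{lem}
\label{genelt}
Let $E' \subsetneq E$ and $c \in E$.
The form $X_{c}$ is $\Cent_{A}(E')^{\times}$-generic of depth $r$ if and only if $c$ is generic of depth $r$ for $E/E'$.
\end{lem}

\begin{proof}
By \eqref{duality}, $X_{c}(B \cap A_{r+}) \subset \pfra_{F}$ means that $\ord c \geq -r$.
Diagonalize a maximal torus of $B^{\times}$ over $\bar{F}$.
Then $E$ acts on the $k$-th coordinate line through an embedding $\sigma_{k}$, and every embedding occurs.
The roots to be considered are the pairs $\alpha=(k,l)$ for which $\sigma_{k}$ and $\sigma_{l}$ are distinct but agree on $E'$.
For these, $X_{c}(H_{\alpha})=\sigma_{k}c-\sigma_{l}c$.
As $\ord$ is Galois invariant, the condition on roots says that $\ord(\sigma c-c)=-r$ for $\sigma \in \Gamma_{E'} \setminus \Gamma_{E}$.
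This also forces $\ord c \leq -r$.
\end{proof}

\begin{lem}
\label{linear}
A character $\Phi$ of $B^{\times}$ of depth $r>0$ equals $\psi_{c}$ on $B \cap U_{(r/2)+}$, for some $c \in E$ with $\ord c=-r$.
\end{lem}

\begin{proof}
Let $t \geq 0$ and $y \in B \cap A_{t+}$.
Then $y^{e} \in \pfra_{F}^{j}\Bfra$ for an integer $j>et$, so the roots $y_{k}$ of the reduced characteristic polynomial of $y$ over $E$ satisfy $\ord y_{k}>t$.
Expanding $\prod_{k}(1+y_{k})$ gives
\begin{equation}
\label{norm}
\Nrd_{B/E}(1+y)=1+z, \qquad \ord z>t, \qquad \ord(z-\Trd_{B/E}y)>2t.
\end{equation}

Write $\Phi=\phi \circ \Nrd_{B/E}$.
By \eqref{norm} with $t=0$, the character $\phi$ is nontrivial on $1+\pfra_{E}$.
Let $r'>0$ be the largest value of $\ord z$ with $\phi(1+z) \neq 1$.
On the ideal $\{\ord z>r'/2\}$ the map $z \mapsto \phi(1+z)$ is an additive character.
It therefore equals $\psi(\Tr_{E/F}(cz))$ for some $c \in E$, and $\ord c=-r'$ by tameness.
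Now \eqref{norm} with $t=r'/2$ shows that $\Phi=\psi_{c}$ on $B \cap U_{(r'/2)+}$.
By \eqref{duality}, $\Phi$ has depth $r'$, so $r'=r$.
\end{proof}

Given a Howe sequence and an $E_{0}$-pure order $\Afra$, put $G^{i}=\Cent_{A}(E_{i})^{\times}$ and $x=x_{\Afra}$.
A family of characters $\Phi_{i}$ of $G^{i}$ is \emph{adapted} to the sequence if $\Phi_{i}=\psi_{c_{i}}$ on $G^{i}_{s_{i}+}$ for each $i$, and $\Phi_{d}=1$ when $c_{d}=0$.

\begin{prop}
\label{adapted}
Let $E_{0} \supsetneq \dots \supsetneq E_{d}=F$ be tame fields in $A$, let $\Afra$ be $E_{0}$-pure, and let $(r_{i})$ satisfy (Y2).
Characters $\Phi_{i}$ of $G^{i}=\Cent_{A}(E_{i})^{\times}$ satisfy (Y3) at $x_{\Afra}$ if and only if they are adapted to a Howe sequence with these fields and depths.
\end{prop}

\begin{proof}
Adapted characters satisfy (Y3) by \eqref{duality} and Lemma \ref{genelt}.
Conversely, assume (Y3).
Take $c_{i}$ from Lemma \ref{linear}, except that $c_{d}=0$ if $\Phi_{d}=1$.
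For $i<d$, Lemma \ref{genelt} gives an element $c_{i}'$, generic of depth $r_{i}$ for $E_{i}/E_{i+1}$, with $\Phi_{i}=\psi_{c_{i}'}$ on $G^{i}_{r_{i}}$.
By \eqref{duality}, $\ord(c_{i}-c_{i}')>-r_{i}$.
So $c_{i}$ is generic too.
\end{proof}

\section{Clifford theory and depth zero}
\label{secDepth0}

We shall use the following standard fact several times.
\begin{enumerate}
\item[(C)] Let $K \subset G$ be a closed subgroup, compact modulo the centre, and let $N$ be a compact normal subgroup of $K$.
Let $\kappa$ be a representation of $K$ that is irreducible on $N$.
Then $\rho \mapsto \kappa \otimes \rho$ is a bijection from the irreducible representations of $K/N$ to those of $K$ containing $\kappa|_{N}$, with inverse $\Hom_{N}(\kappa,-)$.
\end{enumerate}

\begin{lem}
\label{clifford}
Let $(J,\lambda)$ be a maximal simple type.
The irreducible representations of $\hat{J}$ containing $\lambda$ are the $\cInd_{\tilde{J}}^{\hat{J}}\Lambda$, where $(\tilde{J},\Lambda)$ runs over the maximal extensions of $(J,\lambda)$.
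\end{lem}

\begin{proof}
The group $\tilde{J}$ is the stabilizer of $\lambda$ in $\hat{J}$, and it has finite index.
By the Clifford correspondence, we must induce the irreducible representations of $\tilde{J}$ containing $\lambda$.
Since $\tilde{J}/J$ is cyclic, $\lambda$ extends to $\tilde{J}$, and by (C) all those representations are extensions of $\lambda$.
\end{proof}

\begin{lem}
\label{depthzero}
Assume (Y1), write $G^{0}=B^{\times}$, and put $\Bfra=B \cap \gfra_{x,0}$.
An irreducible representation $\rho$ of $K^{0}/G^{0}_{0+}$ satisfies (Y4) if and only if $\Bfra$ is maximal and $\rho$ contains a cuspidal representation of $\Bfra^{\times}/G^{0}_{0+}$.
\end{lem}

\begin{proof}
Put $\pi^{0}=\cInd_{K^{0}}^{G^{0}}\rho$.
If the stated conditions hold, then $K^{0}=\Kfra(\Bfra)$ and $\rho$ contains a maximal simple type of $B^{\times}$ of depth zero.
By Lemma \ref{clifford}, $\pi^{0}$ is induced from a maximal extension of that type.
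So it is irreducible and supercuspidal.

Conversely, let $\pi^{0}$ be supercuspidal.
Write $B$ as a matrix algebra over a division algebra so that $\Bfra$ has standard block form.
Let $N$ be the unipotent radical of a proper standard parabolic subgroup.
The functions supported on $K^{0}N$ form a direct summand $\cInd_{N \cap K^{0}}^{N}\rho$ of $\pi^{0}|_{N}$.
Its space of $N$-coinvariants is $\rho_{N \cap K^{0}}$, which must therefore vanish.
Here $N \cap K^{0}=N \cap \Bfra^{\times}$, because an element of $\Kfra(\Bfra)$ of reduced norm $1$ is a unit of $\Bfra$.

If $\Bfra$ were not maximal, the group $N$ with the same blocks as $\Bfra$ would have $N \cap \Bfra^{\times} \subset G^{0}_{0+}$, which acts trivially on $\rho$.
So $\Bfra$ is maximal.
The groups $N \cap \Bfra^{\times}$ then map onto the unipotent radicals of the proper standard parabolic subgroups of $\Bfra^{\times}/G^{0}_{0+}$.
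Thus $\rho|_{\Bfra^{\times}}$ is cuspidal.
\end{proof}

\section{Simple characters as products}
\label{secFactor}

Fix a Howe sequence with sum $\beta$, and an $E_{0}$-pure order $\Afra$ for which $\Bfra$ is maximal.
Put $G^{i}=\Cent_{A}(E_{i})^{\times}$ and $x=x_{\Afra}$, so that $G^{i}_{t}=G^{i} \cap U_{t}$.
By Proposition \ref{strata} (1), $\Afra$ and $\beta$ define a tame simple stratum.

\begin{prop}
\label{factor}
\begin{enumerate}
\item $H^{1}(\beta,\Afra)=K^{d}_{+}$, $J={}^{\circ}K^{d}$ and $\hat{J}=K^{d}$.
\item $\Cscr_{0}(\beta)$ is the set of products $\hat{\Phi}_{0} \cdots \hat{\Phi}_{d}$, where $(\Phi_{i})$ runs over the adapted families.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $i<d$, Proposition \ref{strata} (1) lets us apply (S2) to $\beta_{i}$ with $\gamma=\beta_{i+1}$, $s=s_{i}$ and $t=s_{i-1}$, where $s_{-1}=0$.
Put $H_{i}=H_{s_{i-1}+}(\beta_{i})$.
Then
\[
H_{i}=G^{i}_{s_{i-1}+}H_{i+1} \quad (i<d), \qquad H_{d}=G^{d}_{s_{d-1}+},
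\]
so $H_{0}=K^{d}_{+}$.
The same recursion for $J_{s_{i-1}}(\beta_{i})$ gives $J={}^{\circ}K^{d}$.
Since $K^{0}=\Kfra(\Bfra)$ by Lemma \ref{vertex}, we also get $\hat{J}=K^{d}$.

(2) Let $\Phi_{j}$ be adapted.
The character $\psi_{c_{j}}$ of $U_{s_{j}+}$ is normalized by $G^{j} \cap \Kfra(\Afra)$, and it agrees with $\Phi_{j}$ on the intersection of these two groups.
So $\Phi_{j}$ and $\psi_{c_{j}}$ together define a character of the group
\[
(G^{j} \cap \Kfra(\Afra))\,U_{s_{j}+} \supset K^{d}_{+}.
\]
This character extends $\hat{\Phi}_{j}$.
Indeed, the form $y \mapsto \Trd_{A/F}(c_{j}y)$ on $A$ is $Z(G^{j})$-invariant, so it factors through $\pi_{j}$.
In particular, for $i \leq j$ the group $G^{i} \cap \Kfra(\Afra)$, which normalizes $H_{i}$, also normalizes $\hat{\Phi}_{j}|_{H_{i}}$.

We show by downward induction on $i$ that $\Cscr_{s_{i-1}}(\beta_{i})$ consists of the restrictions to $H_{i}$ of the products $\hat{\Phi}_{i} \cdots \hat{\Phi}_{d}$ with adapted $\Phi_{i},\dots,\Phi_{d}$.
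For $i=d$ this is (S1).

Let $i<d$.
Such a product satisfies (a) of (S2), as we have just seen.
It satisfies (b), since on $G^{i}_{s_{i-1}+}$ it agrees with the character $\Phi_{i} \cdots \Phi_{d}$ of $G^{i}$.
It satisfies (c) by induction, since $\hat{\Phi}_{i}=\psi_{c_{i}}$ on $H_{i+1} \subset U_{s_{i}+}$.

Conversely, let $\theta \in \Cscr_{s_{i-1}}(\beta_{i})$.
By (c) and induction there are adapted $\Phi_{i+1},\dots,\Phi_{d}$ such that the character $\xi=\theta\,(\hat{\Phi}_{i+1} \cdots \hat{\Phi}_{d})^{-1}$ of $H_{i}$ equals $\psi_{c_{i}}$ on $H_{i+1}$.
By (b), the restriction of $\xi$ to $G^{i}_{s_{i-1}+}$ extends to a character $\Phi_{i}$ of $G^{i}$.
This character is adapted, because $G^{i}_{s_{i}+} \subset H_{i+1}$.
Finally $\xi=\hat{\Phi}_{i}$ on both factors of $H_{i}$.
\end{proof}

\section{Comparison of S\'echerre--Stevens data and Yu data}
\label{secMain}

\begin{prop}
\label{final}
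In the setting of \S \ref{secFactor}, let $(\Phi_{i})$ be adapted and put $\theta=\hat{\Phi}_{0} \cdots \hat{\Phi}_{d}$.
For a representation $\tau$ of $K^{d}=\hat{J}$, the following are equivalent.
\begin{enumerate}
\item $\tau \cong \cInd_{\tilde{J}}^{\hat{J}}\Lambda$ for a maximal extension $(\tilde{J},\Lambda)$ of a maximal simple type over $\theta$.
\item $\tau$ is irreducible and contains a maximal simple type over $\theta$.
\item $\tau \cong \rho_{d}(\Psi)$ for a Yu datum of the form $\Psi=(x,(G^{i}),(r_{i}),(\Phi_{i}),\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
The equivalence of (1) and (2) is Lemma \ref{clifford}.
Conditions (Y1)--(Y3) hold by \S \ref{secLevi} and Proposition \ref{adapted}, so $\kappa=\kappa_{0} \otimes \dots \otimes \kappa_{d}$ is defined.

Put $N_{i}=Q^{i+1} \cdots Q^{d}$, a normal subgroup of $K^{d}$, with $N_{d}=1$.
By (K1), $\kappa_{d}$ is a character, and for $i<d$ the restriction of $\kappa_{i}$ to $N_{i}$ is an irreducible representation of $N_{i}/N_{i+1}$.
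By (C) and downward induction, $\kappa_{i} \otimes \dots \otimes \kappa_{d}$ is irreducible on $N_{i}$.
Hence $\kappa$ is irreducible on $J^{1}=K^{d} \cap U_{0+}=G^{0}_{0+}N_{0}$.
It contains $\theta$ by (K2), so $\kappa|_{J^{1}} \cong \eta$.

By (C), each $\beta$-extension has the form $\kappa|_{J} \otimes \chi$, where $\chi$ is a character of the finite general linear group $J/J^{1}$.
As $p \neq 2$, the character $\chi$ factors through the determinant, so twisting by it preserves cuspidality.
The maximal simple types over $\theta$ are therefore exactly the $\kappa|_{J} \otimes \sigma$ with $\sigma$ an irreducible cuspidal representation of $J/J^{1}$.

By (C) again, the irreducible representations of $K^{d}$ containing $\eta$ are the $\kappa \otimes \rho$, with $\rho$ an irreducible representation of $K^{d}/J^{1}=K^{0}/G^{0}_{0+}$.
Moreover $\kappa \otimes \rho$ contains $\kappa|_{J} \otimes \sigma$ if and only if $\rho$ contains $\sigma$.
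Thus (2) says that $\tau \cong \kappa \otimes \rho$ for an irreducible $\rho$ containing a cuspidal representation.
By Lemma \ref{depthzero} and (K3), this is (3).
\end{proof}

\begin{thm}
\label{Main1}
Let $(\tilde{J},\Lambda)$ be a maximal extension of a tame maximal simple type $(J,\lambda)$.
Then some Yu datum $\Psi$ satisfies
\begin{equation}
\label{match}
J={}^{\circ}K^{d}(\Psi), \qquad \tilde{J} \subset \hat{J}=K^{d}(\Psi), \qquad \rho_{d}(\Psi) \cong \cInd_{\tilde{J}}^{K^{d}(\Psi)}\Lambda.
\end{equation}
This applies to every simple type in an essentially tame supercuspidal representation.
\end{thm}

\begin{proof}
Let $[\Afra,n,0,\beta]$ and $\theta$ be the stratum and the simple character underlying $\lambda$.
By Proposition \ref{strata}, $\beta$ is the sum of a Howe sequence with $E_{0}=F[\beta]$.
By Proposition \ref{factor}, $\theta$ comes from an adapted family, and the groups are as stated.
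Now apply (1)$\Rightarrow$(3) of Proposition \ref{final}.
The last assertion follows from \S \ref{subTypes}.
\end{proof}

\begin{thm}
\label{Main2}
For every Yu datum $\Psi$, the relations \eqref{match} hold for some maximal extension $(\tilde{J},\Lambda)$ of a tame maximal simple type $(J,\lambda)$.
\end{thm}

\begin{proof}
By Lemma \ref{levi}, the $G^{i}$ come from tame fields $E_{0} \supsetneq \dots \supsetneq E_{d}=F$.
By Lemmas \ref{depthzero} and \ref{vertex}, $[x]=[x_{\Afra}]$ for an $E_{0}$-pure order $\Afra$ with $\Bfra$ maximal.
Yu's construction depends on $x$ only through $[x]$, so we may take $x=x_{\Afra}$.
By Proposition \ref{adapted}, $(\Phi_{i})$ is adapted to a Howe sequence.
Now apply Proposition \ref{factor}, and (3)$\Rightarrow$(1) of Proposition \ref{final}.
\end{proof}

\begin{cor}
\label{MainCor}
The representations $\cInd_{K^{d}}^{G}\rho_{d}(\Psi)$ are exactly the essentially tame supercuspidal representations of $G$.
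\end{cor}

\begin{proof}
Under \eqref{match}, induction in stages gives $\cInd_{K^{d}}^{G}\rho_{d}(\Psi) \cong \cInd_{\tilde{J}}^{G}\Lambda$.
The two inclusions follow from Theorems \ref{Main1} and \ref{Main2}.
\end{proof}

\begin{rem}
\label{ptwo}
Let $p=2$.
The theorems remain true for any choice of representations $\kappa_{i}$ satisfying (K1) and (K2) such that, with $\rho_{d}$ defined by (K3), every $\cInd_{K^{d}}^{G}\rho_{d}(\Psi)$ is irreducible.
See \cite{Ta} for an extension of Yu's construction to $p=2$.

Indeed, apart from the existence of the $\kappa_{i}$, we used $p \neq 2$ only to see that the character $\chi$ in Proposition \ref{final} factors through the determinant.
This can fail only if $J/J^{1} \cong \GL_{2}(\mathbb{F}_{2}) \cong S_{3}$ and $\chi$ is the sign character, which is cuspidal.
Suppose that this happens, and choose an irreducible $\rho$ containing $\chi$.
By Lemma \ref{depthzero} it completes a Yu datum $\Psi$, and $\rho_{d}(\Psi)$ contains the $\beta$-extension $\kappa|_{J} \otimes \chi$.
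The group $B^{\times}$ intertwines this $\beta$-extension and meets infinitely many double cosets $JgK^{d}$.
Also $J \cap gK^{d}g^{-1}=J \cap gJg^{-1}$, since $K^{d}/J \cong \Z$.
By Mackey's formula, the $\beta$-extension has infinite multiplicity in $\cInd_{K^{d}}^{G}\rho_{d}(\Psi)$.
This is impossible, because irreducible representations are admissible.
\end{rem}

\begin{thebibliography}{GSZ}

\bibitem[Ax]{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[BL]{BL} P. Broussous and B. Lemaire, \emph{Building of $\GL(m,D)$ and centralizers}, Transform. Groups \textbf{7} (2002), 15--50.

\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{The essentially tame Jacquet--Langlands correspondence}, Pure Appl. Math. Q. \textbf{7} (2011), 469--538.

\bibitem[BK]{BK} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. \textbf{129}, Princeton University Press, 1993.

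\bibitem[Fi]{Fi} J. Fintzen, \emph{On the construction of tame supercuspidal representations}, Compos. Math. \textbf{157} (2021), 2733--2746.

\bibitem[GSZ]{GSZ} M. Grabitz, A. J. Silberger and E.-W. Zink, \emph{Level zero types and Hecke algebras for local central simple algebras}, J. Number Theory \textbf{91} (2001), 92--125.

\bibitem[HM]{HM} J. Hakim and F. Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. (2008), no. 2.

\bibitem[Ho]{Ho} R. Howe, \emph{Tamely ramified supercuspidal representations of $\GL_{n}$}, Pacific J. Math. \textbf{73} (1977), 437--460.

\bibitem[KM]{KM} J.-L. Kim and F. Murnaghan, \emph{Character expansions and unrefined minimal $K$-types}, Amer. J. Math. \textbf{125} (2003), 1199--1234.

\bibitem[Ma]{May} A. Mayeux, \emph{Comparison of Bushnell-Kutzko and Yu's constructions of supercuspidal representations}, arXiv:2001.06259.

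\bibitem[MY]{MY} A. Mayeux and Y. Yamamoto, \emph{Comparing Bushnell-Kutzko and S\'echerre's constructions of types for $\GL_{N}$ and its inner forms with Yu's construction}, arXiv:2112.12367.

\bibitem[Mo]{Mo} A. Moy, \emph{Local constants and the tame Langlands correspondence}, Amer. J. Math. \textbf{108} (1986), 863--930.

\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem[Se1]{S1} V. S\'echerre, \emph{Repr\'esentations lisses de $\GL(m,D)$, I: caract\`eres simples}, Bull. Soc. Math. France \textbf{132} (2004), 327--396.

\bibitem[Se2]{S2} V. S\'echerre, \emph{Repr\'esentations lisses de $\GL(m,D)$, II: $\beta$-extensions}, Compos. Math. \textbf{141} (2005), 1531--1550.

\bibitem[Se3]{S3} V. S\'echerre, \emph{Repr\'esentations lisses de $\GL_{m}(D)$, III: types simples}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 951--977.

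\bibitem[SS1]{SS} V. S\'echerre and S. Stevens, \emph{Repr\'esentations lisses de $\GL_{m}(D)$, IV: repr\'esentations supercuspidales}, J. Inst. Math. Jussieu \textbf{7} (2008), 527--574.

\bibitem[SS2]{SS6} V. S\'echerre and S. Stevens, \emph{Smooth representations of $\GL_{m}(D)$, VI: semisimple types}, Int. Math. Res. Not. (2012), 2994--3039.

\bibitem[Ta]{Ta} Y. Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\bibitem[Ya]{Ya} Y. Yamamoto, \emph{Comparison of types for inner forms of $\GL_{N}$}, arXiv:2005.02622.

\bibitem[Yu]{Yu} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

\end{thebibliography}

\end{document}
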